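\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1.3in,bottom=1.3in,left=1.2in,right=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{priorTheorem}{Theorem}
\renewcommand{\thepriorTheorem}{\Alph{priorTheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\title[The converse $L\log L$ inequality]{On the converse $L\log L$ inequality for singular maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the converse part of Stein's $L\log L$ theorem holds for the maximal function along the parabola, for the lacunary spherical maximal function, and for the lacunary maximal function of every compactly supported probability measure with power Fourier decay. If such a maximal function of $f$ is locally integrable, then $f$ is locally in $L\log L$. This is sharp, and it holds although the local reverse weak type inequality fails. More generally, these operators control the Hardy--Littlewood maximal function in every rearrangement-invariant norm.
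\end{abstract}

\maketitle

\section{Introduction}

It is an old question what the integrability of a maximal function says about the function itself. For the Hardy--Littlewood operator $M$ the answer is the following.

\begin{priorTheorem}[Stein, \cite{St69}]\label{TA}
Let $f$ be an integrable function supported in a ball $B\subset\R^d$. Then $Mf$ is integrable over $B$ if and only if $|f|\log^+|f|$ is integrable.
\end{priorTheorem}

The ``only if'' part comes from the reverse weak type inequality
\begin{equation}\label{rw}
\int_{\{|f|>\lambda\}}|f|\le C\lambda\,|\{Mf>\lambda\}|,\quad \lambda>0.
\end{equation}
Inequalities of the same kind underlie the analogous theorems of Gundy \cite{Gu} for regular martingales, of Ornstein \cite{Or} for ergodic averages, and of Andersen and Young \cite{AY} for weighted spaces.

We consider the same question for averages over sets of measure zero. The basic examples are the maximal function along the parabola and the lacunary spherical maximal function,
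\begin{equation}\label{ex}
\sup_{r>0}\frac1r\int_0^r|f(x_1-t,x_2-t^2)|\,dt,\qquad
\sup_{k\in\Z}\int_{S^{d-1}}|f(x-2^{k}\theta)|\,d\theta .
\end{equation}
Upper bounds for such operators have been studied extensively. They are bounded on $L^p$ for $p>1$ (see \cite{SW,DR}). Near $L^1$, Christ and Stein \cite{CS} proved a local weak type $L\log L$ estimate, and Seeger, Tao and Wright \cite{STW} improved it to $L\log\log L$. The latter result shows that the functions \eqref{ex} are locally integrable when $f\in L\log L\log\log L$ has compact support. The weak type $(1,1)$ inequality was recently shown to fail for some measures with Fourier decay \cite{Zh} and for the sphere \cite{Fail}.

The opposite direction is the subject of this paper: does local integrability of the functions \eqref{ex} force $f$ to be in $L\log L$? We have not found this question treated, or recorded as a conjecture, in the literature. The classical method does not apply. These operators do not dominate $M$ pointwise, and the local form of \eqref{rw} is false for them (see Section \ref{S5}). We prove that the answer is nevertheless positive, assuming only Fourier decay.

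Fix exponents $m_1,\dots,m_d\ge1$, and put $Q=m_1+\dots+m_d$ and
\[
r\circ x=(r^{m_1}x_1,\dots,r^{m_d}x_d),\qquad \rho(x)=\max_i|x_i|^{1/m_i}.
\]
Then $\rho(x-y)$ is a metric. All balls $B(x,r)$ below are open balls in this metric, so $|B(x,r)|=2^dr^Q$. For a Borel function $f$ we write
\[
\langle f\rangle_B=\frac1{|B|}\int_B|f|,\qquad Mf(x)=\sup_{B\ni x}\langle f\rangle_B .
\]
The operator $M$ is of weak type $(1,1)$. When all $m_i=1$ it is the usual cubic maximal operator.

\begin{definition}\label{D1}
A sequence of measures $\{\mu_k\}_{k\in\Z}$ has Fourier decay if each $\mu_k$ is the image, under the map $x\mapsto2^{-k}\circ x$, of a probability measure $\sigma_k$ supported in $\{\rho\le1\}$, and
\begin{equation}\label{decay}
|\widehat{\sigma_k}(\xi)|\le A|\xi|^{-\alpha}
\end{equation}
with constants $A\ge1$ and $0<\alpha\le1$ independent of $k$. The associated maximal operator is
\[
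\MM f=\sup_{k\in\Z}\mu_k*|f|.
\]
\end{definition}

The notation $a\lesssim b$ means $a\le Cb$, where $C$ depends only on $d$, the exponents $m_i$, $A$ and $\alpha$. Our main result is the following.

\begin{theorem}\label{T1}
Let $\{\mu_k\}$ have Fourier decay. Then for every locally integrable $f$ and every $\lambda>0$ we have
\begin{equation}\label{main}
\int_{\{Mf>\lambda\}}Mf\lesssim\int_{\{Mf>\lambda\}}\MM f .
\end{equation}
\end{theorem}

\begin{corollary}\label{C1}
If $\{\mu_k\}$ has Fourier decay and $f$ is an integrable function supported in a ball $B$, then
\begin{equation}\label{llogl}
\int_B|f|\log\Big(e+\frac{|f|}{\langle f\rangle_B}\Big)\lesssim\int_{2B}\MM f .
\end{equation}
In particular, if $f$ and $\MM f$ are locally integrable, then $f$ is locally in $L\log L$.
\end{corollary}

The class $L\log L$ cannot be replaced here by a smaller rearrangement-invariant class (Proposition \ref{P2}). We make no new claim about sufficient conditions for the integrability of $\MM f$.

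The idea of the proof is as follows. To each point $x$ we attach a \emph{profile}, which counts how many times the infimum of $Mf$ over a ball around $x$ has doubled as the ball shrinks. Whenever it doubles, say at the scale $2^{-k}$, we move the mass of $f$ at $x$ by $\mu_k$ to a point $y$. The total mass moved is comparable to the left side of \eqref{main}. The difficulty is that one point $y$ may be reached from many scales, while $\MM f(y)$ sees only one of them. Fourier decay shows that the profile of $y$ usually follows that of $x$ up to the scale $2^{-k}$ and grows more slowly afterwards. We then select a fixed proportion of the doubling scales in such a way that the profile of $y$ determines $k$ up to boundedly many possibilities.

Several ingredients are known. The use of $\inf_BMf$ in place of the largest average over balls containing $B$ follows Karagulyan \cite[Proposition 5.2]{Kar}, and Lemma \ref{L6} is a local good-$\lambda$ form of that comparison. Estimating singular averages in $L^2$ through the density of $f$ at each scale is a standard device, see \cite{STW}. Lemma \ref{L1} is a form of the lemma of Pliss \cite{Pl}, and Lemma \ref{L4} is a discrete version of the estimates of Dorronsoro \cite{Do} and Jones \cite{Jo} for approximation by affine functions.

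Section \ref{S2} contains the selection argument, which is purely combinatorial. Theorem \ref{T1} and Corollary \ref{C1} are proved in Section \ref{S3}. Sections \ref{S4} and \ref{S5} give applications.

\section{Some properties of profiles}\label{S2}

In this section we fix an integer $D\ge1$ and a number $0<\alpha\le1$, and constants may depend on both. All intervals are intervals of integers, and the letters $b,e,h,j,k,l,r,s,t,u$ denote integers. A \emph{block} is an interval $[2^i,2^{i+1})$ with $i\ge0$.

We use two standard facts about a finite family of intervals. It has a subfamily with the same union which covers no point more than twice. It also has a disjoint subfamily which covers at least a third of the union.

\begin{definition}
A profile is a nondecreasing function $\phi:\Z\to\{0,1,2,\dots\}$ which vanishes near $-\infty$, is constant near $+\infty$, and satisfies $\phi(k)-\phi(k-1)\le D$. Its final value is denoted by $|\phi|$. We call $k$ a step of $\phi$ if $\phi(k)>\phi(k-1)$.
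\end{definition}

There are only countably many profiles. For $J=(b,e]$ we write $\phi(J)=\phi(e)-\phi(b)$. We also put
\begin{align*}
T(\phi,k)&=\max\{t\ge0:\ \phi(k+t)-\phi(k)\ge\alpha t\},\\
W(\phi,k,t)&=\max_{0\le s\le t}\big(\phi(k+s)-\phi(k)-\alpha s\big).
\end{align*}

\begin{definition}\label{D2}
Let $u\ge1$. A profile $\psi$ branches off a profile $\phi$ at $k$ with tolerance $u$ if
\begin{align}
&\psi(l+1)\ge\phi(l)\ \text{ and }\ \phi(l+1)\ge\psi(l)\quad\text{for all }l\le k,\label{b1}\\
&\psi(k+t)-\phi(k)\le W(\phi,k,t)+u+\sqrt t\quad\text{for all }t\ge1,\label{b2}\\
&|\psi|-\psi\big(k+T(\phi,k)+u+1\big)\le u.\label{b3}
\end{align}
\end{definition}

The aim of this section is the following statement.

\begin{proposition}\label{P1}
There is $c_0>0$ such that one can assign to every profile $\phi$ a set $S(\phi)$ of its steps, with $\#S(\phi)\ge c_0|\phi|$, so that the following holds. For a profile $\psi$ and $u\ge1$, let $Z(\psi,u)$ be the set of all $k$ for which there is a profile $\phi$ such that $k\in S(\phi)$ and $\psi$ branches off $\phi$ at $k$ with tolerance $u$. Then $\#Z(\psi,u)\le N_u$, where $N_u$ does not depend on $\psi$.
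\end{proposition}

Given a profile $\phi$ and a real $v>0$, let $L_v(k)$ be the largest integer $\ell\ge0$ such that
\[
\phi(k)-\phi(k-t)\ge vt\quad\text{for all }0\le t\le\ell .
\]
Clearly $L_v(k)\le|\phi|/v$, and $L_v(k)$ is nonincreasing in $v$. If $L_v(k)\ge1$, then $k$ is a step.

\begin{lemma}\label{L1}
Let $v>0$, $G(l)=\phi(l)-vl$ and $b\le b'<e$. If $G(e)-\max_{[b,b']}G\ge\Delta>0$, then at least $\Delta/D$ points $k\in(b',e]$ satisfy $L_v(k)\ge k-b$.
\end{lemma}

\begin{proof}
The function $k\mapsto\max_{[b,k]}G$ grows by at least $\Delta$ between $b'$ and $e$, and by at most $D$ at each point. At a point $k$ where it grows we have $G(k)\ge G(l)$ for all $b\le l\le k$. This means that $L_v(k)\ge k-b$.
\end{proof}

Put $\delta=\alpha/8$, and let $v_1<\dots<v_R$ be the multiples of $\delta$ in $[3\delta,D]$. Set $\Gamma=4DR/\delta$. The next lemma selects steps at which the recent growth of $\phi$ is almost as fast as at any nearby point where it has been sustained for a long time.

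\begin{lemma}\label{L2}
There is $c>0$ such that every profile $\phi$ has a set $S$ of steps with $\#S\ge c|\phi|$ and
\begin{equation}\label{sel}
L_{v_q-2\delta}(k)\ge5^{-R}\big(L_{v_q}(e)-\Gamma|k-e|\big),\qquad k\in S,\ e\in\Z,\ 1\le q\le R.
\end{equation}
\end{lemma}

\begin{proof}
Put $w_q=v_q-\delta$, $\varepsilon=\delta/R=4D/\Gamma$ and
\[
\lambda_q(k)=\max_{e\in\Z}\big(L_{v_q}(e)-\Gamma|k-e|\big).
\]
The function $\lambda_q$ is $\Gamma$-Lipschitz, and $\lambda_q\ge L_{v_q}\ge0$. Let $S_0$ be the set of all steps, so that $\#S_0\ge|\phi|/D$. We will construct sets of steps $S_1,\dots,S_R$ such that $\#S_q\ge\frac{\delta}{9D}\#S_{q-1}$ and
\begin{equation}\label{ind}
L_{w_r-q\varepsilon}(k)\ge5^{-q}\lambda_r(k),\qquad k\in S_q,\ 1\le r\le q.
\end{equation}
Then $S=S_R$ has the required properties.

Suppose that $S_{q-1}$ is given. For $k\in S_{q-1}$ choose a point $e$ at which the maximum defining $\lambda_q(k)$ is attained. Put $\ell=L_{v_q}(e)$ and $h=\lfloor\ell/\Gamma\rfloor$. The Lipschitz property gives $\lambda_q(e)=\ell$. Since $\lambda_q(k)\ge0$, the point $k$ lies in $I=[e-h,e+h]$. Choose a disjoint family of these intervals with $\sum\#I\ge\#S_{q-1}/3$. It suffices to find, in each chosen $I$, at least $\delta\#I/(3D)$ steps that satisfy \eqref{ind}.

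If $h=0$, then $k=e$ and $L_{v_q}(k)=\lambda_q(k)$, so $k$ itself satisfies \eqref{ind}.

Let $h\ge1$ and $G(l)=\phi(l)-w_ql$. For $e-\ell\le l\le e-h$ we have $G(e)-G(l)\ge\delta h$. By Lemma \ref{L1} there are at least $\delta h/D\ge\delta\#I/(3D)$ points $k'\in(e-h,e]$ with
\begin{equation}\label{new}
L_{w_q}(k')\ge\ell-h\ge\ell/2 .
\end{equation}
These points are steps. Since $\lambda_q(k')\le\ell+\Gamma h\le2\ell$, they satisfy \eqref{ind} for $r=q$.

Now let $r<q$ and $w=w_r-(q-1)\varepsilon$, so that $w\le w_q$. We have $|k-k'|\le2h$. Hence, for $\ell/2<t\le L_w(k)$,
\[
\phi(k')-\phi(k'-t)\ge\phi(k)-\phi(k-t)-2Dh\ge wt-2D\ell/\Gamma\ge(w-\varepsilon)t.
\]
Together with \eqref{new} this gives $L_{w-\varepsilon}(k')\ge\max\{\ell/2,L_w(k)\}$. By the induction hypothesis,
\[
\lambda_r(k')\le\lambda_r(k)+2\ell\le5^{q-1}L_w(k)+2\ell\le(5^{q-1}+4)L_{w-\varepsilon}(k').
\]
This proves \eqref{ind} for $k'$.
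\end{proof}

Let $\beta,\eta>0$. We call a step $k$ of $\phi$ \emph{$(\beta,\eta)$-thin} if there are intervals $I=(k-t,k]$, $t\ge1$, and $J\supset I$ such that
\[
\phi(I)<\eta\,\#I,\qquad \phi(J)\ge\beta\,\#J .
\]

\begin{lemma}\label{L3}
The number of $(\beta,\eta)$-thin steps is at most $6\eta|\phi|/\beta$.
\end{lemma}

\begin{proof}
Fix $I$ and $J$ for each thin step. Passing to a disjoint subfamily shows that the union of the intervals $J$ has at most $3|\phi|/\beta$ points. Cover the thin steps by a family of the intervals $I$ with multiplicity at most two. The number of thin steps is then at most $\sum\phi(I)\le\eta\sum\#I\le6\eta|\phi|/\beta$.
\end{proof}

Let $K\ge2$ be an integer. We say that $t\ge1$ is \emph{$K$-regular} for $(\phi,k)$, with slope $v\ge0$, if
\begin{equation}\label{reg}
|\phi(k+s)-\phi(k)-vs|\le t/K\quad\text{for all }|s|\le Kt.
\end{equation}
If there is no such $v$, then $t$ is \emph{$K$-irregular}. Let $n_K(\phi,k)$ be the number of blocks that contain a $K$-irregular $t$.

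\begin{lemma}\label{L4}
We have $\sum_kn_K(\phi,k)\le C_K|\phi|$.
\end{lemma}

\begin{proof}
Fix $i_0$ with $2^{i_0}\ge(D+1)K$. If $\phi$ has no step within distance $K2^{i_0}$ of $k$, then every $t<2^{i_0}$ is regular. So the blocks with $i<i_0$ contribute at most $C_K|\phi|$.

Let $i\ge i_0$. Put $h=2^{i-i_0}$, $P=K2^{i_0+1}$ and
\[
A_h(l)=\frac{\phi(l+h)-\phi(l)}h,\qquad d_h(l)=A_h(l+h)-A_h(l).
\]
Suppose that $|d_h(k+jh)|\le P^{-2}$ for all $|j|\le P$, and put $v=A_h(k)$. The left side of \eqref{reg} is then at most $h$ when $s=jh$ with $|j|\le P$. It is therefore at most $(D+1)h\le2^i/K$ for all $|s|\le Ph$. Thus every $t$ in the $i$th block is regular. Consequently, the blocks with $i\ge i_0$ contribute at most
\[
(2P+1)P^4\sum_{h=1,2,4,\dots}\ \sum_l d_h(l)^2 .
\]
The sequence $d_h$ is obtained from $a(l)=\phi(l)-\phi(l-1)$ by a Fourier multiplier of modulus
\[
\frac{|1-\exp(\mathrm ih\theta)|^2}{h\,|1-\exp(\mathrm i\theta)|}\le C\min\{h|\theta|,(h|\theta|)^{-1}\},\qquad|\theta|\le\pi .
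\]
By Plancherel's theorem the double sum is at most $C\sum_la(l)^2\le CD|\phi|$.
\end{proof}

\begin{lemma}\label{L5}
A finite set $Z\subset\Z$ with $\#Z\ge2^r$ contains a point whose distances to the other points of $Z$ meet at least $r/2$ blocks.
\end{lemma}

\begin{proof}
Put $Z_0=Z$. Cut the convex hull of $Z_i$ into two closed halves, and let $Z_{i+1}$ be the part of $Z_i$ in the half that contains more of its points. Then $\#Z_i\ge2^{r-i}$, and the diameters satisfy $\Delta_{i+1}\le\Delta_i/2$. Take $k\in Z_r$. For $i<r$, the distance $t_i$ from $k$ to the farthest point of $Z_i$ is positive and lies in $[\Delta_i/2,\Delta_i]$. Hence $t_{i+2}\le t_i/2$, and $t_0,t_2,t_4,\dots$ belong to different blocks.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $c$ and $S$ be as in Lemma \ref{L2}. We choose constants in the following order. First take $0<\eta_2\le\eta_1\le\delta$ with
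\[
12\eta_1/\alpha\le c/8,\qquad 24\eta_2/\eta_1\le c/8 .
\]
Then take integers $K,N,K',N'$ with
\[
K\ge\max\{10/\eta_2,\ 1+2\Gamma+5^R\},\quad N\ge\frac{8C_K}c,\quad K'\ge\frac{2^{N+4}}{\eta_1},\quad N'\ge\frac{8C_{K'}}c .
\]
Let $S(\phi)$ consist of those $k\in S$ which are neither $(\alpha/2,\eta_1)$-thin nor $(\eta_1/4,\eta_2)$-thin, and which satisfy
\begin{equation}\label{few}
n_K(\phi,k)\le N,\qquad n_{K'}(\phi,k)\le N'.
\end{equation}
By Lemmas \ref{L3} and \ref{L4}, $\#S(\phi)\ge c|\phi|/2$. Note that $S(\phi)$ does not depend on $u$.

If $k\in S(\phi)$ and $1\le t\le T=T(\phi,k)$, then the interval $J=(k-t,k+T]$ satisfies $\phi(J)\ge\alpha\#J/2$. Since $k$ is not $(\alpha/2,\eta_1)$-thin, we get
\begin{equation}\label{past}
\phi(k)-\phi(k-t)\ge\eta_1t,\qquad1\le t\le T(\phi,k).
\end{equation}

Now fix $\psi$ and $u$. For each $k\in Z(\psi,u)$ fix a profile $\phi_k$ as in the definition of this set. Choose $t_0\ge1$ so that
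\[
u+\sqrt t+4D\le t/K\quad\text{for all }t\ge t_0 .
\]

\emph{Step 1: removing the last points.} For $k\in Z(\psi,u)$, condition \eqref{b1} gives
\[
\psi(k+1)\ge\phi_k(k)>\phi_k(k-1)\ge\psi(k-2).
\]
So $\psi$ has a step in $\{k-1,k,k+1\}$. In particular, $Z(\psi,u)$ is finite. By \eqref{b3}, $\psi$ has at most $u$ steps beyond $k+T(\phi_k,k)+u+1$. Hence at most $4u+2$ points of $Z(\psi,u)$ exceed $k+T(\phi_k,k)$.

Remove the $4u+2$ largest points of $Z(\psi,u)$ (all of them, if there are fewer), and call the remaining set $Z$. Then
\begin{equation}\label{close}
k'-k\le T(\phi_k,k)\quad\text{whenever }k,k'\in Z,\ k<k'.
\end{equation}

\emph{Step 2: comparing two profiles.} Let $k<k'$ belong to $Z$. Write $t=k'-k$, $\phi=\phi_k$ and $\phi'=\phi_{k'}$. By \eqref{b1} we have $|\psi-\phi|\le D$ on $(-\infty,k]$ and $|\psi-\phi'|\le D$ on $(-\infty,k']$.

Suppose that $t_0\le s\le t$ and that $s$ is $K$-regular for $(\phi,k)$ with slope $v$. Then
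\begin{equation}\label{before}
|\phi'(k)-\phi'(k-r)-vr|\le s/K+4D\le2s/K,\qquad0\le r\le Ks.
\end{equation}
Moreover, $W(\phi,k,s)\le(v-\alpha)_+s+s/K$. Therefore \eqref{b2} gives
\begin{equation}\label{after}
\phi'(k+s)-\phi'(k)\le\psi(k+s)-\phi(k)+3D\le(v-\alpha)_+s+2s/K.
\end{equation}

\emph{Step 3: if $t\ge t_0$, then $t$ is $K$-irregular for $(\phi,k)$.} Suppose not. Then \eqref{before} and \eqref{after} hold with $s=t$ and some slope $v$.

Let first $v\le\alpha$. By \eqref{after}, $\phi'(k')-\phi'(k)\le2t/K<\eta_2t$. On the other hand, \eqref{past} and \eqref{close} show that the interval $J=(k-t,k']$ satisfies
\[
\phi'(J)\ge\phi(k)-\phi(k-t)-4D\ge\eta_1t/2=\eta_1\#J/4 .
\]
So $k'$ is an $(\eta_1/4,\eta_2)$-thin step of $\phi'$, which is impossible.

Let now $v>\alpha$. By \eqref{reg} we have $v\le D+1/K$, so there is $q$ with $v-2\delta<v_q\le v-\delta$. In the rest of this step the functions $L$ refer to $\phi'$. Let $e$ maximize $\phi'(l)-v_ql$ over $k-Kt\le l\le k$. Then $\phi'(k)-\phi'(e)\le v_q(k-e)$. By \eqref{before} this gives $\delta(k-e)\le2t/K$, and so $k-e\le t$. The choice of $e$ now implies $L_{v_q}(e)\ge(K-1)t$. Since $|k'-e|\le2t$, inequality \eqref{sel} yields
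\[
L_{v_q-2\delta}(k')\ge5^{-R}(K-1-2\Gamma)t\ge t.
\]
Hence $\phi'(k')-\phi'(k)>(v-4\delta)t$. But \eqref{after} bounds the same quantity by $(v-7\delta)t$, a contradiction.

\emph{Step 4: if $t\ge2^{N+1}t_0$, then $t$ is $K'$-irregular for $(\phi',k')$.} By \eqref{few}, one of the $N+1$ largest powers of two not exceeding $t$ is $K$-regular for $(\phi,k)$. Call it $s$, and let $v$ be its slope. Then $s>2^{-N-1}t\ge t_0$. From \eqref{past} and \eqref{reg} we get $v\ge\eta_1-1/K$. Thus \eqref{before} and \eqref{after} give
\begin{align*}
2\phi'(k)-\phi'(k-s)-\phi'(k+s)&\ge\big(\min\{v,\alpha\}-4/K\big)s\\
&\ge\eta_1s/2>4t/K'.
\end{align*}
The points $k-s$, $k$, $k+s$ lie within distance $2t$ of $k'$. If $t$ were $K'$-regular for $(\phi',k')$, the left side would be at most $4t/K'$.

\emph{Step 5: counting.} Let $k\in Z$, and consider its distances to the other points of $Z$ that are at least $2^{N+1}t_0$. By \eqref{few} and Step 3, the distances to larger points meet at most $N$ blocks. By \eqref{few} and Step 4, the distances to smaller points meet at most $N'$ blocks. The remaining distances meet at most $N+2+\log_2t_0$ blocks. Lemma \ref{L5} now bounds $\#Z$ independently of $\psi$.
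\end{proof}

\section{Proofs of the main results}\label{S3}

By monotone convergence and homogeneity, it is enough to prove Theorem \ref{T1} when $\lambda=1$ and $f\ge0$ is bounded with compact support. Fix such an $f$, and put
\[
\Omega_j=\{Mf>2^j\},\quad j\ge0,\qquad H=\sum_{j\ge0}2^j|\Omega_j| .
\]
The sets $\Omega_j$ are open and bounded, and they are empty for large $j$. So $H<\infty$. Also
\begin{equation}\label{H}
\int_{\Omega_0}Mf\le2H .
\end{equation}
For $x\in\R^d$ and $k\in\Z$ define
\[
\phi_x(k)=\#\{j\ge0:\ B(x,2^{2-k})\subset\Omega_j\}.
\]
This is a Borel function of $x$. For $j\ge0$, the inequality $\phi_x(k)>j$ is equivalent to $B(x,2^{2-k})\subset\Omega_j$. The triangle inequality gives
\begin{equation}\label{near}
\rho(x-y)\le2^{-k},\quad l\le k+1\quad\Longrightarrow\quad\phi_y(l+1)\ge\phi_x(l).
\end{equation}

\begin{lemma}\label{L6}
If $\phi_x(k)=n$, then
\begin{align}
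&\langle f\rangle_{B(x,2^{2-k})}\le2^n,\label{avg}\\
&|B(x,2^{3-k})\cap\Omega_{n+j}|\lesssim2^{-j}2^{-kQ},\qquad j\ge0.\label{good}
\end{align}
Moreover, there is an integer $D\lesssim1$ such that every $\phi_x$ is a profile.
\end{lemma}

\begin{proof}
There is a point $z\in B(x,2^{2-k})$ with $Mf(z)\le2^n$. This gives \eqref{avg}.

Let $B=B(x,2^{3-k})$. If a ball $B'$ meets $B$ and has at least the same radius, then $z\in3B'$, and so $\langle f\rangle_{B'}\le3^Q2^n$. If it meets $B$ and has a smaller radius, then $B'\subset3B$. Hence, for $2^j\ge3^Q$,
\[
|B\cap\Omega_{n+j}|\le|\{M(f\one_{3B})>2^{n+j}\}|\lesssim2^{-n-j}\int_{3B}f\lesssim2^{-j}|B|.
\]
For smaller $j$ inequality \eqref{good} is trivial.

If $\phi_x(k+1)=n+a$ with $a\ge1$, then $B(x,2^{1-k})\subset\Omega_{n+a-1}$, and \eqref{good} gives $a\lesssim1$. The other properties of a profile are clear.
\end{proof}

Note that $|\phi_x|=\#\{j\ge0:x\in\Omega_j\}$. Every ball with $\langle f\rangle_B>2^j$ lies in $\Omega_j$, so $\Omega_j\subset\{M(f\one_{\Omega_j})>2^j\}$. The weak type inequality therefore gives
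\begin{equation}\label{mass}
H\lesssim\sum_{j\ge0}\int_{\Omega_j}f=\int f(x)\,|\phi_x|\,dx .
\end{equation}

For $k\in\Z$ and $n\ge1$ consider the layer
\[
X_{k,n}=\{x:\ \phi_x(k)=n>\phi_x(k-1)\}.
\]
Choose a maximal $2^{1-k}$-separated set $\{x_i\}$ in $X_{k,n}$, and put
\[
V_{k,n}=\sum_i|B(x_i,2^{-k})|,\qquad U_{k,n}=\bigcup_iB(x_i,2^{3-k}).
\]
The balls $B(x_i,2^{-k})$ are disjoint, and the balls $B(x_i,2^{1-k})$ cover $X_{k,n}$. By Lemma \ref{L6},
\begin{equation}\label{layer}
\int_{X_{k,n}}f\lesssim2^nV_{k,n},\qquad|U_{k,n}|\lesssim V_{k,n},\qquad|U_{k,n}\cap\Omega_{n+j}|\lesssim2^{-j}V_{k,n}.
\end{equation}

The distance from $x_i$ to the complement of $\Omega_{n-1}$ lies in $[2^{2-k},2^{3-k})$. For a point of $B(x_i,2^{-k})$ this distance is therefore between $3\cdot2^{-k}$ and $9\cdot2^{-k}$. For fixed $n$ and a fixed point, this is possible for at most two values of $k$. Hence
\begin{equation}\label{pack}
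\sum_kV_{k,n}\le2|\Omega_{n-1}|,\qquad\sum_{k,n}2^nV_{k,n}\le4H .
\end{equation}
Every point of $\Omega_0$ lies in some $X_{k,n}$ with $n\le D$. So \eqref{layer} and \eqref{pack} also give $\int_{\Omega_0}f\lesssim|\Omega_0|$, which recovers \eqref{rw} for our balls.

Let $\chi_l=|B(0,2^{-l})|^{-1}\one_{B(0,2^{-l})}$ and $\Psi_l=\chi_l*\chi_l$. The kernel $\Psi_l$ is even, has integral one and vanishes outside $B(0,2^{1-l})$. Also $0\le\Psi_l\lesssim2^{lQ}$.

\begin{lemma}\label{L7}
Let $E\subset X_{k,n}$ be a Borel set and $g=\mu_k*(f\one_E)$. Then $g$ and $g*\Psi_l$, $l\ge k$, vanish outside $U_{k,n}$, and
\begin{equation}\label{low}
\|g*\Psi_k\|_2\lesssim2^nV_{k,n}^{1/2}.
\end{equation}
If $t\ge0$ is an integer, $b\ge0$ is real, and $\phi_x(k+t)\le n+b$ for all $x\in E$, then
\begin{equation}\label{high}
\|g*(\Psi_{k+t+1}-\Psi_{k+t})\|_2\lesssim2^{n+b/2-\alpha t}V_{k,n}^{1/2}.
\end{equation}
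\end{lemma}

\begin{proof}
The statement about supports is clear. Put $h=f\one_E$ and $l=k+t$. A ball of radius $2^{-l}$ that contains a point $x\in E$ lies in $B(x,2^{2-l})$. So \eqref{avg} gives $\|h*\chi_l\|_\infty\lesssim2^{n+b}$. By \eqref{layer},
\[
\|h*\chi_l\|_2^2\le\|h*\chi_l\|_\infty\|h\|_1\lesssim2^{2n+b}V_{k,n}.
\]
The same bound holds for $h*\chi_{l+1}$, since $\chi_{l+1}\le2^Q\chi_l$. The case $t=b=0$ gives \eqref{low}.

Since all $m_i\ge1$, the functions $\chi_t$ and $\chi_{t+1}$ are supported in $\{|x|\le\sqrt d\,2^{-t}\}$. Hence
\[
|\widehat{\chi_{t+1}}(\xi)-\widehat{\chi_t}(\xi)|\lesssim\min\{1,2^{-t}|\xi|\}\le(2^{-t}|\xi|)^\alpha .
\]
By \eqref{decay} and a dilation, $\|\widehat{\mu_k}\,(\widehat{\chi_{l+1}}-\widehat{\chi_l})\|_\infty\lesssim2^{-\alpha t}$. Now \eqref{high} follows from Plancherel's theorem and the identity
\[
\Psi_{l+1}-\Psi_l=(\chi_{l+1}-\chi_l)*(\chi_{l+1}+\chi_l).\qedhere
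\]
\end{proof}

Define a measure $\Lambda$ on triples $(k,x,y)\in\Z\times\R^d\times\R^d$ by
\[
\Lambda(\mathcal E)=\sum_k\iint\one_{\mathcal E}(k,x,x+z)\,f(x)\,d\mu_k(z)\,dx .
\]
For Borel sets $E$ and $Y$ we have
\begin{equation}\label{Lam}
\Lambda(\{k\}\times E\times Y)=\int_Y\mu_k*(f\one_E).
\end{equation}

\begin{lemma}\label{L8}
For an integer $u\ge1$, let $\mathcal E_u$ be the set of triples $(k,x,y)$ such that $k$ is a step of $\phi_x$, but $\phi_y$ does not branch off $\phi_x$ at $k$ with tolerance $u$. Then
\[
\Lambda(\mathcal E_u)\lesssim2^{-\alpha u/2}H .
\]
\end{lemma}

\begin{proof}
We have $\rho(x-y)\le2^{-k}$ for $\Lambda$-almost every triple. So \eqref{b1} holds almost everywhere, by \eqref{near}. Fix $k$ and $n$, and write $V=V_{k,n}$. In view of \eqref{pack}, it suffices to show that the triples $(k,x,y)$ with $x\in X_{k,n}$ for which \eqref{b2} or \eqref{b3} fails have measure $\lesssim2^{-\alpha u/2}2^nV$.

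We begin with \eqref{b2}. For integers $t\ge1$ and $0\le w\le Dt$ put
\[
E=\{x\in X_{k,n}:\ \lceil W(\phi_x,k,t)\rceil=w\},\qquad g=\mu_k*(f\one_E).
\]
For fixed $t$ these sets cover $X_{k,n}$. On $E$ we have $\phi_x(k+s)\le n+w+\alpha s$ for $0\le s\le t$. Adding \eqref{low} and the bounds \eqref{high} for $s=0,\dots,t-1$, we get
\begin{equation}\label{L2b}
\|g*\Psi_{k+t}\|_2\lesssim2^{n+w/2}V^{1/2}.
\end{equation}

Let $j=u-1+\lfloor\sqrt t\rfloor$. If $x\in E$ and \eqref{b2} fails for this $t$, then $y$ lies in
\[
Y=\{y:\ \phi_y(k+t)>n+w+j\}.
\]
For $y\in Y$ we have $B(y,2^{2-k-t})\subset\Omega_{n+w+j}$. Therefore $\one_Y\le\Psi_{k+t}*\one_{\Omega_{n+w+j}}$. By the Cauchy--Schwarz inequality, \eqref{layer} and \eqref{L2b},
\[
\int_Yg\le\int_{U_{k,n}\cap\Omega_{n+w+j}}g*\Psi_{k+t}\lesssim2^{-j/2}2^nV.
\]
Summing over $w$ and $t$ and using \eqref{Lam}, we obtain the bound $C2^{-u/2}2^nV$.

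We turn to \eqref{b3}. For an integer $T\ge0$ put
\[
E=\{x\in X_{k,n}:\ T(\phi_x,k)=T\},\qquad g=\mu_k*(f\one_E),\qquad l=k+T+u.
\]
On $E$ we have $\phi_x(k+t)\le n+\alpha t$ for all $t>T$. We sum \eqref{high} over $t\ge T+u$, using that $g*\Psi_{k+t}\to g$ in $L^2$. Since all these functions vanish outside $U_{k,n}$, we get
\begin{equation}\label{L1b}
\|g-g*\Psi_l\|_1\lesssim V^{1/2}\|g-g*\Psi_l\|_2\lesssim2^{-\alpha(T+u)/2}2^nV.
\end{equation}

If $x\in E$ and \eqref{b3} fails, then $y$ lies in
\[
Y=\{y:\ |\phi_y|>\phi_y(l+1)+u\}.
\]
Let $z\in\R^d$ and $y\in Y\cap B(z,2^{1-l})$. By \eqref{near} we have $\phi_y(l+1)\ge\phi_z(l)$, and so $y\in\Omega_{\phi_z(l)+u}$. Hence \eqref{good} gives $\Psi_l*\one_Y(z)\lesssim2^{-u}$ for every $z$. Together with \eqref{L1b} this yields
\[
\int_Yg\lesssim2^{-\alpha(T+u)/2}2^nV+2^{-u}\int_Ef .
\]
As $T$ varies, the sets $E$ form a partition of $X_{k,n}$. Summing over $T$ and using \eqref{layer}, we obtain the bound $C2^{-\alpha u/2}2^nV$.
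\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Proposition \ref{P1} with the constant $D$ of Lemma \ref{L6} and the exponent $\alpha$ of \eqref{decay}. Let
\[
\mathcal S=\{(k,x,y):\ k\in S(\phi_x)\}.
\]
There are countably many profiles, so this set and the sets $Y_k$ below are Borel. By \eqref{mass},
\[
\Lambda(\mathcal S)=\int f(x)\,\#S(\phi_x)\,dx\ge c_1H,
\]
where $c_1>0$ does not depend on $f$. By Lemma \ref{L8} we can fix $u$, also independent of $f$, such that $\Lambda(\mathcal E_u)\le c_1H/2$.

Put $Y_k=\{y:\ k\in Z(\phi_y,u)\}$. If $(k,x,y)\in\mathcal S\setminus\mathcal E_u$, then $y\in Y_k$. For $y\in Y_k$, condition \eqref{b1} gives $\phi_y(k+1)\ge1$, so $Y_k\subset\Omega_0$. Proposition \ref{P1} then says that $\sum_k\one_{Y_k}\le N_u\one_{\Omega_0}$. Therefore, by \eqref{Lam},
\[
\frac{c_1}2H\le\Lambda(\mathcal S\setminus\mathcal E_u)\le\sum_k\int_{Y_k}\mu_k*f\le N_u\int_{\Omega_0}\MM f .
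\]
In view of \eqref{H}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We may assume that $f\ge0$ and $\lambda=2^Q\langle f\rangle_B>0$. A ball that meets both $B$ and the complement of $2B$ has at least half the radius of $B$. Hence $\{Mf>\lambda\}\subset2B$. By \eqref{rw} and Theorem \ref{T1},
\[
\int f\log^+\frac f\lambda=\int_\lambda^\infty\frac1s\int_{\{f>s\}}f\,dx\,ds\lesssim\int_\lambda^\infty|\{Mf>s\}|\,ds\lesssim\int_{2B}\MM f .
\]
For large $k$ we also have $\int f=\int_{2B}\mu_k*f\le\int_{2B}\MM f$. These two bounds give \eqref{llogl}. For the last assertion, apply \eqref{llogl} to $f\one_B$.
\end{proof}

\section{Estimates in rearrangement-invariant spaces}\label{S4}

Throughout this section $\{\mu_k\}$ has Fourier decay. We write $g^*$ for the nonincreasing rearrangement of $g$.

\begin{corollary}\label{C2}
For every locally integrable $f$ we have
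\begin{equation}\label{maj}
\int_0^s(Mf)^*\lesssim\int_0^s(\MM f)^*,\qquad s>0.
\end{equation}
Consequently, $\|Mf\|_X\lesssim\|\MM f\|_X$ in every rearrangement-invariant Banach function space $X$ on $\R^d$, with a constant independent of $X$.
\end{corollary}

\begin{proof}
By monotone convergence we may assume that $f\ne0$ is bounded with compact support. Let $\lambda=(Mf)^*(s)>0$. Put $s_1=|\{Mf>\lambda\}|$ and $s_2=|\{Mf\ge\lambda\}|$, so that $s_1\le s\le s_2<\infty$.

Theorem \ref{T1} gives \eqref{maj} at $s_1$. Applying the theorem at levels increasing to $\lambda$, we get \eqref{maj} at $s_2$. On $[s_1,s_2]$ the left side of \eqref{maj} is affine and the right side is concave, so \eqref{maj} holds at $s$. The last assertion follows from the Hardy--Littlewood--P\'olya principle \cite[Chapter 2, Theorem 4.6]{BS}.
\end{proof}

Multiplying \eqref{rw} by $\lambda^{p-2}$ and integrating gives $\|f\|_p^p\lesssim(p-1)\|Mf\|_p^p$. We therefore obtain a lower bound which holds for each individual function.

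\begin{corollary}\label{C3}
For $1<p\le2$ and every $f\in L^p(\R^d)$ we have $\|f\|_p\lesssim(p-1)\|\MM f\|_p$.
\end{corollary}

The next statement shows that \eqref{llogl} can be reversed for a suitable rearrangement of any function. Thus Corollary \ref{C1} is sharp.

\begin{proposition}\label{P2}
Let $B=B(0,1)$, and let $f\ge0$ be an integrable nonincreasing function of $\rho(x)$ supported in $B$. Then
\[
\int_{2B}\MM f\lesssim\int_Bf\log\Big(e+\frac f{\langle f\rangle_B}\Big).
\]
\end{proposition}

\begin{proof}
Take first $f=\one_{B(0,r)}$ with $r\le1$. If $2^{-k}\le r$, then $\mu_k*f\le\one_{B(0,2r)}$. Each $k$ with $r<2^{-k}\le1$ contributes at most $|B(0,r)|$ to the integral.

Testing $\sigma_k$ against a Schwartz bump function and using \eqref{decay} gives $\sigma_k(\{|x|\le s\})\lesssim s^{\alpha/2}$. So for $k<0$,
\[
\int_{2B}\mu_k*f\le|B(0,r)|\,\mu_k(B(0,3))\lesssim2^{k\alpha/2}|B(0,r)|.
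\]
Adding these bounds, we get
\[
\int_{2B}\MM f\lesssim\int f(x)\log\frac e{\rho(x)}\,dx .
\]
By superposition the same inequality holds for every $f$ in the statement. It remains to split the last integral according to whether $f\le\langle f\rangle_B\,\rho^{-1/2}$ or not.
\end{proof}

\section{Curves, spheres and flows}\label{S5}

Let $d\ge2$ and $1\le m_1<\dots<m_d$. Consider the curve $\gamma(t)=(t^{m_1},\dots,t^{m_d})$ and the operator
\[
M_\gamma f(x)=\sup_{r>0}\frac1r\int_0^r|f(x-\gamma(t))|\,dt .
\]
Let every $\sigma_k$ be the image under $\gamma$ of the normalized Lebesgue measure on $[1/2,1]$. Van der Corput's lemma gives \eqref{decay} with $\alpha=1/d$ (see \cite{SW}), and $\MM f\le2M_\gamma f$.

Similarly, \eqref{decay} holds for the normalized measure on $S^{d-1}$. It also holds for any smooth compactly supported probability density on a submanifold of finite type \cite[Chapter VIII, \S3.2]{St93}. Thus we have the following.

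\begin{corollary}\label{C4}
Theorem \ref{T1} and Corollaries \ref{C1}, \ref{C2} and \ref{C3} hold for $M_\gamma$, for the lacunary spherical maximal operator in dimensions $d\ge2$, and for the lacunary maximal operator of a smooth compactly supported probability density on a submanifold of finite type. In particular, if $f$ is locally integrable and either function in \eqref{ex} is locally integrable, then $f$ is locally in $L\log L$.
\end{corollary}

For curves and spheres this cannot be deduced from a local version of \eqref{rw}. Indeed, let $f_r=|B(0,r)|^{-1}\one_{B(0,r)}$. Its maximal function vanishes outside the $r$-neighbourhood of a fixed closed null set, namely the curve, or the union of the spheres and the origin. So for every fixed ball $B$ and $\lambda>0$,
\[
|\{x\in B:\ \MM f_r(x)>0\}|\to0\quad\text{and}\quad\int_{\{f_r>\lambda\}}f_r\to1\qquad\text{as }r\to0.
\]

Some curvature assumption is necessary. For averages over horizontal segments in the plane and $f(x)=\one_{[0,1]}(x_1)g(x_2)$, the maximal function is at most $|g(x_2)|$. It is locally integrable for every $g\in L^1(\R)$.

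Finally, transference gives an analogue of Ornstein's theorem \cite{Or} for singular averages.

\begin{corollary}\label{C5}
Let $\{\mu_k\}$ have Fourier decay, and let $\{\tau_x\}_{x\in\R^d}$ be a measurable, measure-preserving, ergodic action on a probability space $(X,\nu)$. Put
\[
\MM^\tau f(\omega)=\sup_k\int|f(\tau_{-z}\omega)|\,d\mu_k(z).
\]
Then for every nonzero $f\in L^1(\nu)$ we have
\[
\int|f|\log\Big(e+\frac{|f|}{\|f\|_1}\Big)\,d\nu\lesssim\int\MM^\tau f\,d\nu .
\]
\end{corollary}

\begin{proof}
We may assume that $f\ge0$ is bounded. Let $g=f\log(e+f/(2\|f\|_1))$ and $B=B(0,r)$. Put $F_\omega(x)=f(\tau_x\omega)\one_B(x)$, so that $\MM F_\omega(x)\le\MM^\tau f(\tau_x\omega)$.

Let $G_r$ be the set of $\omega$ with $\langle F_\omega\rangle_B\le2\|f\|_1$. For $\omega\in G_r$, Corollary \ref{C1} gives
\[
\int_Bg(\tau_x\omega)\,dx\lesssim\int_{2B}\MM^\tau f(\tau_x\omega)\,dx .
\]
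Integrating over $G_r$ and dividing by $|B|$, we get
\[
\int g\,d\nu-\|g\|_\infty\,\nu(X\setminus G_r)\lesssim\int\MM^\tau f\,d\nu .
\]
By the mean ergodic theorem, $\nu(X\setminus G_r)\to0$ as $r\to\infty$. This completes the proof.
\end{proof}

Our argument does not cover discrete averages along the squares or the primes, whose Fourier transforms do not decay near rational frequencies.

\end{document}
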